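\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\alg}[1]{\textup{\texttt{#1}}}
\newcommand{\Time}{\mathbb{T}}
\newcommand{\fO}{\mathcal{O}}
\newcommand{\lp}{\log^{+}}
\newcommand{\Hc}{H_{\mathrm{cut}}}
\newcommand{\Hu}{H_{\mathrm{upd}}}
\newcommand{\op}[1]{\langle_{#1}}
\newcommand{\cl}[1]{\rangle_{#1}}

\title{Decremental Tree Minima, Optimal\\for Every Multiset of Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the decremental tree minima problem, a vertex-weighted forest undergoes edge deletions, and queries ask for the lightest vertex of a tree. Berendsohn [2026] gave a data structure that is optimal for every initial forest and every total number of operations. He left open whether optimality is still possible when deletions and queries are counted separately.

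We show that it is, and that much more can be fixed. We give a deterministic online data structure that is optimal for every initial forest and every \emph{multiset of operations}, in the worst case over their order and over the weights. It also supports weight updates. Consider $m$ operations on a rooted tree $T$ with $n$ vertices, where $q$ operations are queries, the vertices in $S$ are cut from their parents, and each vertex $v$ is updated $u_v$ times. The optimal running time is
\[
\Theta\Big(n+m+\sum_{v\in S}\lp\frac{q}{|T_v|}+\sum_{v}u_v\lp\frac{q}{u_v}\Big),
\]
where $T_v$ is the initial subtree of $v$ and $\lp x=\log\max\{1,x\}$. The lower bound holds for randomized data structures that know $T$, $S$, all $u_v$, and the entire sequence of queries. If the order of the deletions is fixed as well, no data structure is optimal.

The data structure keeps lazily rebuilt, weight-biased tournament trees on segments of the Euler tour. It extends to sums in a commutative semigroup.
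\end{abstract}

\section{Introduction}

We study the \textsc{Decremental Tree Minima} (DTM) problem. The input is a rooted forest $F$ on $n$ nodes. The nodes carry distinct \emph{priorities}, which can only be compared. The following operations arrive online:
\begin{itemize}
\item $\alg{cut}(v)$ deletes the edge between $v$ and its parent;
\item $\alg{tree-min}(v)$ returns the node of minimum priority in the current tree of $v$.
\end{itemize}
We call the second operation a \emph{query}. We also allow an operation that is not part of the original problem:
\begin{itemize}
\item $\alg{update}(v,x)$ replaces the priority of $v$ by an arbitrary new priority $x$.
\end{itemize}
Cuts and updates are together called \emph{modifications}.

Dynamic trees support all three operations in $\fO(\log n)$ amortized time~\cite{ST85,GGT91}. How much of this cost is necessary depends on the forest. For $\Theta(n)$ cuts and queries, a star requires $\Theta(n\log n)$ time, whereas linear time suffices on a path.

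\paragraph{Universal optimality for data structures.}
Berendsohn~\cite{Ber26} calls a data structure \emph{universally optimal} if, for every forest $F$ and every $m$, its worst-case time for $m$ operations on $F$ is within a constant factor of the best possible. His main theorem is that DTM, without updates, has such a data structure.

The total number of operations is a coarse parameter. On a star, $n-1$ cuts and a single query can be handled in linear time. But a data structure that brings its minima up to date after each cut, as that of~\cite{Ber26} does, can be made to sort the leaves, and so needs $\Omega(n\log n)$ time. Berendsohn therefore proposes a stronger definition, in which the number of cuts and the number of queries are fixed separately, and leaves open whether it can be met. He also observes that fixing the whole operation sequence asks too much, since the offline problem takes linear time.

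\paragraph{Profiles.}
We meet a definition that lies between these two. It fixes which operations are performed, and hides only when the modifications take place.

\begin{definition}
The \emph{profile} of an input is the tuple $\Pi=(F,S,u,Q)$, where $F$ is the initial forest, $S$ is the set of nodes that are cut, $u_v$ is the number of updates of node $v$, and $Q$ is the sequence of queries, with their arguments.

Let $\Time(D,\Pi)$ be the worst-case total time of a data structure $D$ over all inputs with profile $\Pi$. A data structure $X$ is \emph{profile-optimal} if there is a constant $c$ such that $\Time(X,\Pi)\le c\cdot\Time(D,\Pi)$ for every $\Pi$ and every $D$ that is correct on the inputs with profile $\Pi$.
\end{definition}

The competitor $D$ may have $\Pi$ built in, while $X$ is given only $F$ and learns the rest online. Profile optimality implies optimality for every union of profiles, by taking maxima on both sides. In particular, it implies optimality for every forest and every multiset of operations. This is an analogue for data structures of the \emph{order-oblivious instance optimality} of Afshani, Barbay, and Chan~\cite{ABC17}.

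Let $m$ be the number of operations in $\Pi$, let $F_v$ be the subtree of $v$ in the initial forest, and let $q_v$ be the number of queries whose argument lies in the same initial tree as $v$. Define $H(\Pi)=\Hc(\Pi)+\Hu(\Pi)$, where
\[
\Hc(\Pi)=\sum_{v\in S}\lp\frac{q_v}{|F_v|},
\qquad
\Hu(\Pi)=\sum_{v:\,u_v>0}u_v\lp\frac{q_v}{u_v}.
\]
Our main result is:

\begin{theorem}\label{thm:main}
There is a deterministic profile-optimal data structure for DTM with updates. More precisely:
\begin{enumerate}
\item[(a)] It processes every input with profile $\Pi$ in total time $\fO(n+m+H(\Pi))$.
\item[(b)] For every profile $\Pi$, every Las Vegas data structure that is correct on the inputs with profile $\Pi$ needs expected time $\Omega(n+m+H(\Pi))$ on one of them.
\end{enumerate}
\end{theorem}

\paragraph{Counting operations separately.}
Taking the maximum over all profiles with given numbers of operations recovers the main theorem of~\cite{Ber26} and answers the question above.

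\begin{corollary}\label{cor:counts}
One data structure is optimal for every forest and all fixed numbers of cuts, queries, and updates. For a tree $T$ whose non-root nodes have subtree sizes $s_1\le\dots\le s_{n-1}$, the optimal time for $d$ cuts and $q$ queries is
\[
\Theta\Big(n+q+\sum_{i=1}^{d}\lp\frac{q}{s_i}\Big).
\]
\end{corollary}

On a star this is $\Theta(n+q+d\lp q)$. If $T$ consists of paths of length $L$ joined at the root and every edge is cut, it is $\Theta(n+q+n\lp(q/L))$.

Theorem~\ref{thm:main} is considerably finer than Corollary~\ref{cor:counts}. Take a path of $n/2$ nodes, attach one leaf to each, and make $n$ queries. Cutting the leaves costs $\Theta(n\log n)$. Cutting the path edges costs $\fO(n)$, in whatever order it is done. The data structure achieves the latter bound without being told that the leaves will stay.

\paragraph{The order of the cuts cannot be fixed.}
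Take a star with $n$ leaves, all of which are cut, and make $n$ queries at the center. A competitor that knows the order of the cuts needs only $\fO(n)$ time: it precomputes the suffix minima of that order. By Theorem~\ref{thm:main}(b), any data structure that works for all orders needs $\Omega(n\log n)$ time on one of them. So adding the order of the cuts to the profile makes optimality impossible.

\paragraph{Semigroups.}
Like the data structure of~\cite{Ber26}, ours still works when minima are replaced by sums in a commutative semigroup. It remains profile-optimal in that setting (Theorem~\ref{thm:semigroup}).

\subsection{Techniques}

\paragraph{Segments of the Euler tour.}
The data structure of~\cite{Ber26} combines chain compression, dynamic forests, and splay trees. We take a different route. Each cut breaks the Euler tour of the initial tree in two places, so each current tree is a list of tour segments. The minima of all segments that ever arise can be computed in linear total time. It remains to maintain the minimum of each list.

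We give weight $|T_v|$ to the segments created by $\alg{cut}(v)$. The subtrees that are missing directly below a current tree are disjoint, so these segments contribute only $\fO(n)$ weight to any one list. A biased search tree on each list would now give cost $\fO(1+\log(n/|T_v|))$ per cut.

\paragraph{Lazy lists.}
To replace $n$ by the unknown $q$, we store each list as a sequence of tournament trees. A modification only takes trees apart. A query joins the trees of its list, always linking an adjacent pair of locally minimum weight. We show that for \emph{every} threshold $\theta$ at once, an item of weight $w$ costs $\fO(1+\lp(\theta/w))$, and a query on a list of weight $W$ costs $\fO(1+W/\theta)$. The analysis then chooses $\theta=q$. Updates fit in by giving a node weight $j$ after its $j$-th update.

\paragraph{Lower bound.}
As in~\cite{Ber26}, we use priorities that increase towards the root, and count with the hook-length formula. There, each deleted node has just been returned by a query, so the deletions tell the data structure nothing new. With few queries, we must delete many nodes at a time, which reveals a lot of information. We use an encoding argument instead: the comparisons that certify the answer to a query already determine the next batch of modifications, given one additional bit per comparison and per query.

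\subsection{Conclusions}

Theorem~\ref{thm:main} determines the complexity of DTM for every profile, and the order of the cuts cannot be added to the profile. One intermediate notion is not settled here. We do not know whether a single data structure can be optimal when the positions of the queries among the modifications are also fixed, so that only the order of the modifications among themselves is hidden.

\paragraph{Organization of this paper.}
Section~\ref{sec:prelims} describes the model and two known tools. Section~\ref{sec:lb} proves Theorem~\ref{thm:main}(b), and Section~\ref{sec:ds} proves Theorem~\ref{thm:main}(a). Section~\ref{sec:semigroups} treats semigroups.

\subsection{Related work}

\paragraph{Decremental forests.}
Universal optimality was brought to sequential graph algorithms by Haeupler et al.~\cite{HHRTT24}, and to data structures by Berendsohn~\cite{Ber26}. Berendsohn and Soko{\l}owski~\cite{BS26} study decremental tree sums with updates in the \emph{group} model, where subtraction is available. They obtain $\fO(\log^* n)$ amortized time, as well as a data structure that is optimal for every forest and total number of operations. Those results do not apply to minima.

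\paragraph{Heaps with few queries.}
DTM on a star is essentially a heap with deletions of specified elements. Trade-offs between modifications and minimum queries in this setting are due to Brodal, Chaudhuri, and Radhakrishnan~\cite{BCR96}, and to Kaplan, Zamir, and Zwick~\cite{KZZ15}. The lazy binomial heaps of~\cite{KZZ15} give total time $\fO(n+d\log q+q\log n)$, and that paper also proves an essentially matching trade-off. The star case of Corollary~\ref{cor:counts} should thus be attributed to this line of work. The sync heap of Berendsohn, Gorbachev, and Kozma~\cite{BGK26} achieves $\fO(n+d\log q)$ for $d$ deletions of the \emph{minimum} that do not report the deleted element.

\paragraph{Ideas used in the data structure.}
Representing dynamic forests by Euler tours is standard~\cite{HK99}. Postponing links goes back to Fibonacci heaps~\cite{FT87}, and removing a root path from a tournament tree is used in quake heaps~\cite{Cha13}. Linking locally minimal adjacent pairs is related to the Garsia--Wachs algorithm~\cite{GW77}. Our bounds for lazy lists resemble those of biased search trees~\cite{BST85}, and our potential is a truncated variant of the sum-of-logarithms potential of splay trees~\cite{ST85}. Lemma~\ref{lem:segments} is the path data structure of~\cite[Section~7]{Ber26}, which builds on~\cite{Wei94,GT86}.

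\section{Preliminaries}\label{sec:prelims}

Logarithms are binary, and $[k]=\{1,\dots,k\}$. Subtrees $F_v$ and $T_v$ always refer to the \emph{initial} forest, and $|T_v|$ counts nodes. Since $a!\ge(a/e)^a$, every positive integer $a$ satisfies
\begin{equation}\label{eq:fact}
\sum_{s=1}^{a}\log\frac{a}{s}\le a\log e.
\end{equation}

\paragraph{Machine model.}
We use the Word RAM with word size $\Omega(\log(n+m))$. The \emph{key} $(v,j)$ is the name of the priority of $v$ after $j$ updates. An oracle compares any two keys supplied so far in unit time, and priorities cannot be accessed in any other way. A Las Vegas data structure may use random bits but never gives a wrong answer.

Every data structure is charged at least $n+m$ time for reading its input. If each initial tree receives a query, this convention costs only a constant factor: when the queries come first, a tree with $k$ nodes requires $k-1$ comparisons.

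\paragraph{Tools.}
We use two known results.

\begin{lemma}[Alstrup, Secher, and Spork~\cite{ASS97}; see {\cite[Section~2.2]{Ber26}}]\label{lem:roots}
A rooted forest on $n$ nodes can be maintained under $m$ operations $\alg{cut}(v)$ and $\alg{root}(v)$ in deterministic total time $\fO(n+m)$. Here $\alg{root}(v)$ returns the root of the current tree of $v$.
\end{lemma}

\begin{lemma}[Hook-length formula~\cite{Knu98}; see {\cite[Section~5.2]{Ber26}}]\label{lem:hook}
Let $P$ be a set of nodes of a rooted tree $T$. In a uniformly random ordering of $P$, the probability that each node comes after all its proper descendants in $P$ is $\prod_{v\in P}1/|P\cap V(T_v)|$.
\end{lemma}

\section{A lower bound via encoding}\label{sec:lb}

Fix a profile $\Pi=(F,S,u,Q)$. We first give a general way to construct hard inputs with this profile, and then apply it to updates and to cuts.

\subsection{Labelings}

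Choose a subsequence of $Q$. Call its members the \emph{selected} queries, and number them $1,\dots,k$ in order. Also choose a set $P$ of modifications that contains only cuts or only updates. We associate $\alg{cut}(v)$ with the key $(v,0)$, and the $j$-th update of $v$ with the key $(v,j-1)$ that it overwrites.

A \emph{labeling} is a map $\lambda\colon P\to[k]$. A key associated with a member of $P$ has the label of that member, and all other keys have label $k+1$. The labeling defines an input $I_\lambda$ as follows.
\begin{itemize}
\item The priorities are ordered by label. Ties are broken by a fixed order of the keys.
\item The queries are executed in the order given by $Q$.
\item The modifications with label $i$ are executed, in a fixed order, immediately after selected query $i$. The modifications outside $P$ are executed at the very end.
\end{itemize}
We call $\lambda$ \emph{valid} if the updates of each node are executed in the order of their numbers, and if for every $i\in[k]$ the following holds. At the time of selected query $i$, the current keys of the queried tree include all keys with label $i$ and no key with a smaller label. If $\lambda$ is valid, then $I_\lambda$ has profile $\Pi$.

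\begin{lemma}\label{lem:encoding}
Let $\Lambda$ be a nonempty set of valid labelings, and let $D$ be a Las Vegas data structure that is correct on the inputs with profile $\Pi$. Then, for some $\lambda\in\Lambda$, $D$ makes at least $(\log|\Lambda|-k)/2$ comparisons in expectation on $I_\lambda$.
\end{lemma}

\begin{proof}
It suffices to prove the bound for deterministic $D$ and on average over a uniformly random $\lambda\in\Lambda$. The statement then follows by fixing the random bits and averaging.

Run $D$ on $I_\lambda$ until it answers selected query $k$, and write down the following bits in order of occurrence. For each comparison, write its outcome and whether the two keys have the same label. After selected query $i$, write whether any key has label $i$. If $D$ makes $C_\lambda$ comparisons, this gives at most $2C_\lambda+k$ bits. We show that they determine $\lambda$.

Consider the moment when $D$ answers selected query $i$, and suppose that some key has label $i$. Let $a$ be the current key of the returned node. By validity, $a$ has label $i$. Let $\Gamma$ be the graph on the keys with an edge for each comparison so far between keys of the same label. We claim that the keys with label $i$ are exactly the component of $a$ in $\Gamma$.

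Clearly, all keys in this component have label $i$. Conversely, let $y\ne a$ have label $i$. By validity, $y$ is a current key of the queried tree. The comparisons so far must contain a chain $a<y_1<\dots<y$. Otherwise, some ordering of the keys would agree with all of them and have $y<a$. With this ordering and the same operations, which is an input with profile $\Pi$, $D$ would give a wrong answer. Since priorities are ordered by label, all keys of the chain have label $i$. So the chain is a path in $\Gamma$, which proves the claim.

A decoder can now simulate $D$, reading bits as it needs them. The operations up to selected query $i$ depend only on $\lambda^{-1}(1),\dots,\lambda^{-1}(i-1)$. Once that query is answered, the next bit and the claim yield $\lambda^{-1}(i)$. The decoder stops after selected query $k$, having read exactly the bits that were written. We thus have a prefix-free code for $\Lambda$, and its average length is at least $\log|\Lambda|$.
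\end{proof}

\subsection{Updates}

\begin{lemma}\label{lem:lb-updates}
For a suitable choice of $P$ and the selected queries, there is a set $\Lambda$ of valid labelings with $\log|\Lambda|\ge\Hu(\Pi)$.
\end{lemma}

\begin{proof}
Select all queries, and let $P$ contain all updates of the nodes $v$ with $1\le u_v\le q_v$. For each such $v$, choose $u_v$ distinct queries $i_1<\dots<i_{u_v}$ in the initial tree of $v$, and give the $j$-th update of $v$ label $i_j$.

No edge is cut before the last query. The key $(v,j-1)$ is current at query $i_j$, and it is overwritten before the next query. So each of these labelings is valid. Their number is $\prod_v\binom{q_v}{u_v}\ge\prod_v(q_v/u_v)^{u_v}$, where $v$ ranges over the nodes above. The other nodes contribute nothing to $\Hu(\Pi)$.
\end{proof}

\subsection{Cuts}

The arguments of the queries are prescribed, so we must avoid cutting the selected queries away from the root.

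\begin{lemma}\label{lem:lb-cuts}
For a suitable choice of $P$ and the selected queries, there is a set $\Lambda$ of valid labelings with $\log|\Lambda|\ge\Hc(\Pi)/3-m$.
\end{lemma}

\begin{proof}
Consider an initial tree $T$ that receives $q\ge1$ queries and $d$ cuts. Let $h$ be its contribution to $\Hc(\Pi)$.

Let $Z$ be the set of nodes $v$ such that more than $q/2$ queries have their argument in $T_v$. Then $Z$ is a path that starts at the root, so its nodes have distinct subtree sizes. By~\eqref{eq:fact}, they contribute at most $q\log e$ to $h$.

Each component of $T-Z$ is a subtree $T_v$ that receives at most $q/2$ queries. Put each component into a group of its own, and merge two groups as long as they together receive at most $q/2$ queries. At most three groups remain, since among four groups the two with the fewest queries could be merged. Let $G$ be the node set of a group with the largest contribution to $h$, or $G=\emptyset$ if there is no group. Then
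\[
\sum_{v\in S\cap G}\lp\frac{q}{|T_v|}\ge\frac{h-q\log e}{3}\ge\frac h3-\frac q2.
\]

Select the queries of $T$ whose argument is not in $G$, and let $k_T\ge q/2$ be their number. Let $P_T=\{v\in S\cap G: |T_v|\le k_T\}$, where we identify a node with its cut. Let $\Lambda_T$ be the set of maps from $P_T$ to the selected queries of $T$ in which no node receives a later query than one of its ancestors in $P_T$.

To count these maps, draw independent uniform reals $t_v\in(0,k_T]$ for $v\in P_T$, and map $v$ to the $\lceil t_v\rceil$-th selected query of $T$. This map is uniform among all $k_T^{|P_T|}$ maps. By Lemma~\ref{lem:hook}, it lies in $\Lambda_T$ with probability at least $\prod_{v\in P_T}1/|T_v|$. Therefore,
\[
\log|\Lambda_T|\ge\sum_{v\in P_T}\log\frac{k_T}{|T_v|}
=\sum_{v\in S\cap G}\lp\frac{k_T}{|T_v|}
\ge\frac h3-\frac q2-d.
\]

Let $P$ be the union of the sets $P_T$, and let $\Lambda$ be the product of the sets $\Lambda_T$, over all trees that receive a query. The other trees contribute nothing to $\Hc(\Pi)$, so $\Lambda$ has the required size.

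It remains to check validity. No update occurs before the last query. Suppose that selected query $i$ lies in $T$. Its argument has no ancestor in $G$, because $G$ is closed under taking descendants. So the queried tree is the one that contains the root of $T$. A node with label $i$ belongs to $T$, and all its ancestors in $P$ have label at least $i$, so it is still connected to the root. A node with a smaller label has already been cut, so it is not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
One of $\Hc(\Pi)$ and $\Hu(\Pi)$ is at least $H(\Pi)/2$. By Lemmas~\ref{lem:lb-updates} and~\ref{lem:lb-cuts}, there is a set $\Lambda$ of valid labelings with $\log|\Lambda|\ge H(\Pi)/6-m$. Since $k\le m$, Lemma~\ref{lem:encoding} gives an input on which the expected time $t$ is at least $H(\Pi)/12-m$. Also $t\ge n+m$, and hence $n+m+H(\Pi)\le25t$.
\end{proof}

\section{The data structure}\label{sec:ds}

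We first describe two auxiliary structures, one for segments and one for lists of segments. A stored minimum is always kept together with the node that attains it. The minimum of the empty set is $\infty$.

\subsection{Maintaining segments}

Consider an array of $N$ cells with fixed values, whose first and last cells are \emph{marked}. A \emph{segment} is the possibly empty run of cells strictly between two consecutive marked cells. The operation $\alg{mark}(x)$ marks an unmarked cell $x$. It reports the segment that contained $x$, and the two segments that replace it, together with their minima.

The following lemma could be derived from range minimum queries~\cite{BF00}. We give the argument of~\cite[Section~7]{Ber26}, because it also works for semigroups.

\begin{lemma}\label{lem:segments}
Initialization and any sequence of \alg{mark} operations take $\fO(N)$ total time.
\end{lemma}

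\begin{proof}
Apply Lemma~\ref{lem:roots} to the path in which the parent of each cell is its left neighbor, and cut each cell when it is marked. Then $\alg{root}$ finds the nearest marked cell to the left of $x$, which stores a pointer to the segment on its right. Each segment stores its endpoints.

Precompute the minima of the $\fO(N)$ dyadic intervals of the array. Each segment is partitioned into its maximal dyadic subintervals, which we call its \emph{parts}. A segment has at most two parts of each length. We keep the parts in a deque that reports its minimum and needs $\fO(1)$ amortized time per operation~\cite{GT86}. Such a deque consists of two stacks, in which each entry stores the minimum of itself and the entries below it. When an empty stack is to be popped, the entries are redistributed evenly.

Suppose that $\alg{mark}(x)$ creates segments of lengths $\delta\le\delta'$, and by symmetry that the shorter one is on the left. Pop parts from the left until the part $D$ containing $x$ has been popped. This takes $\fO(1+\lp\delta)$ pops. Split $D\setminus\{x\}$ into its maximal dyadic subintervals. Push those to the right of $x$ onto the old deque. Build a new deque from those to the left of $x$ and the other popped parts.

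Each dyadic interval becomes a part at most once, so the splitting takes $\fO(N)$ time overall. For each $j\ge0$, at most $N/2^j$ operations have $\delta\ge2^j$. Indeed, in the binary tree of all splits, the segments of length at least $2^j$ form a subtree with at most $N/2^j$ leaves. Hence the terms $1+\lp\delta$ also sum to $\fO(N)$.
\end{proof}

\subsection{Lazy lists}

A \emph{lazy list} represents a sequence of \emph{items}. Each item $x$ has a fixed value and a fixed integer weight $w(x)\ge1$. The sequence is divided into contiguous \emph{pieces}, which are kept in a circular doubly linked list with a header. Each piece is a full binary tree with parent pointers, whose leaves are its items in order. Each tree node stores the minimum value and the total weight of the leaves below it.

Between any two consecutive pieces there is a \emph{gap}. The \emph{load} of the gap is the sum of the weights of these two pieces, and its \emph{span} is the larger of the two weights. \emph{Linking} at a gap makes the two pieces the children of a new node.

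A list is initialized with a single item. There are three operations.
\begin{itemize}
\item $\alg{replace}(x;y_1,\dots,y_k)$, with $1\le k\le3$, first deletes all proper ancestors of the item $x$. The subtrees that hang off this path, and $x$ itself, take the place of the old piece. Then $x$ is replaced by the new items $y_1,\dots,y_k$, each of which forms a piece of its own.
\item $\alg{extract}(y,y')$ moves the items from $y$ to $y'$ into a new list. It requires that $y$ and $y'$ are single-item pieces of one list, that $y$ does not come after $y'$, and that neither is at an end of the list. This takes constant time.
\item $\alg{min}(L)$ repeatedly links at a gap of $L$ whose load is at most the load of each neighboring gap. When one piece remains, it returns the minimum stored at the root.
\end{itemize}

On a list with $r$ pieces, \alg{min} can be implemented in $\fO(r)$ time. Keep a pointer to a gap, such that the loads strictly decrease from the first gap up to the pointer. If the next gap exists and has smaller load, advance the pointer. Otherwise, link at the pointer. This changes only the loads of the two neighboring gaps. So the invariant is restored by moving to the gap two places to the left of the linked one, or to the first gap if there is no such gap. The pointer moves back $\fO(r)$ places in total, and thus also advances $\fO(r)$ places.

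\begin{lemma}\label{lem:lists}
For every $\theta\ge1$, lazy lists have the following amortized running times:
\begin{itemize}
\item $\fO(1+\lp(\theta/w(x)))$ for initialization with an item $x$;
\item $\fO(1+\sum_i\lp(\theta/w(y_i)))$ for $\alg{replace}(x;y_1,\dots,y_k)$;
\item $\fO(1+\lp(\theta/w(y))+\lp(\theta/w(y')))$ for $\alg{extract}(y,y')$;
\item $\fO(1+W/\theta)$ for \alg{min} on a list of total weight $W$.
\end{itemize}
\end{lemma}

The parameter $\theta$ appears only in the analysis. Before proving the lemma, we show that \alg{min} creates few heavy nodes.

\begin{lemma}\label{lem:heavy}
Apply \alg{min} to pieces of weights $w_1,\dots,w_r$ and total weight $W$. For $t>0$, let $N(t)$ be the number of new nodes of weight at least $t$. Let $M(t)$ be the number of gaps of span at least $t$ before the operation. Then
\[
N(t)\le\frac{2W}{t}
\qquad\text{and}\qquad
N(t)\le M(t)+\frac2t\sum_{i:\,w_i<t}w_i .
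\]
\end{lemma}

\begin{proof}
Remove the new nodes of weight at least $t$ from the final tree. This leaves a sequence of $N(t)+1$ subtrees, which we call \emph{blocks}. Each block is an original piece or has weight less than $t$.

We claim that consecutive blocks $A,B$ satisfy $w(A)+w(B)\ge t$. Consider the first link that gives one of them a parent; by symmetry, say $A$. This link is at a gap next to $A$, and it has load at least $t$. At that moment, the piece after $A$ is a subtree $B'$ of $B$. The gap between $A$ and $B'$ is either the linked gap or a neighbor of it. By the linking rule, $w(A)+w(B')\ge t$, which proves the claim.

Summing the claim over all $N(t)$ pairs of consecutive blocks gives the first bound. For the second, consider a pair in which one block has weight at least $t$. That block is an original piece, so the gap between the two blocks is counted by $M(t)$. The blocks in all other pairs consist of original pieces of weight less than $t$. Summing the claim over these pairs gives the remaining term.
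\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lists}]
Every node deleted by \alg{replace} was created by a link. So the total time is linear in the number of operations plus the number of links, and it suffices to bound the amortized number of links.

Let $J=\lceil\log\theta\rceil$. For an integer $w\ge1$, define
\[
\ell(w)=\max\{0,J-\lfloor\log w\rfloor\}=J-|\{j\in[J]:w\ge2^j\}|.
\]
This function is non-increasing, and $\ell(w)\le2+\lp(\theta/w)$. For an item or tree node $x$, write $\ell(x)=\ell(w(x))$. The potential $\Phi$ is the sum of the following terms over all lists:
\begin{itemize}
\item $322\,\ell(x)$ for each item $x$;
\item $5-\ell(w)$ for each gap of span $w$;
\item $-\ell(z)$ for each inner node $z$ with $w(z)<2^J$;
\item $5$ for each inner node $z$ with $w(z)\ge2^J$.
\end{itemize}
Any two consecutive items $x,x'$ are separated by exactly one gap or inner node, the latter being their lowest common ancestor. Its term is at least $-\ell(x)$, and every gap and inner node arises from exactly one such pair. Thus $\Phi\ge0$. Initialization with $x$ adds $322\,\ell(x)$ to $\Phi$.

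\medskip\noindent\emph{The operation \alg{min}.}
It turns $r-1$ gaps into $r-1$ inner nodes. By the second expression for $\ell$, the potential changes by
\[
\Delta\Phi=-5(r-1)+5N(2^J)+\sum_{j=1}^{J}\big(N(2^j)-M(2^j)\big).
\]
By Lemma~\ref{lem:heavy}, the last sum is at most
\[
\sum_{i=1}^{r}\ \sum_{j:\,2^j>w_i}\frac{2w_i}{2^j}\le4r.
\]
So the amortized number of links is $(r-1)+\Delta\Phi\le4+5N(2^J)\le4+10W/\theta$.

\medskip\noindent\emph{The operation \alg{replace}.}
First consider the deletion of the ancestors of $x$. The gaps at the two ends of the old piece do not gain span, so their terms do not increase. Each deleted ancestor $z$ turns into a gap between two pieces that were both below $z$. This gap has span at most $w(z)$.

If $w(z)\ge2^J$, the term of $z$ does not increase. Otherwise, let $j=\lfloor\log w(z)\rfloor<J$. The term increases by at most $5$, and it does not increase at all if the span is less than $2^{j-4}$.

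Fix $j$. All deleted ancestors with this value of $j$ lie in the subtree of the topmost one, which has weight less than $2^{j+1}$. Fewer than $32$ of the resulting pieces in this subtree have weight at least $2^{j-4}$, and each borders at most two gaps. So the term increases for fewer than $64$ of these ancestors. Since $\lfloor\log w(x)\rfloor\le j<J$, there are at most $\ell(x)$ values of $j$. Hence $\Phi$ increases by at most $320\,\ell(x)$.

Now consider the replacement itself. Removing the at most two gaps next to $x$ increases $\Phi$ by at most $2\ell(x)$, and removing $x$ decreases it by $322\,\ell(x)$. At most four gaps are added, each with a term of at most $5$. Altogether,
\[
\Delta\Phi\le20+322\sum_{i=1}^k\ell(y_i),
\]
and no links are made.

\medskip\noindent\emph{The operation \alg{extract}.}
It removes one gap next to $y$ and one next to $y'$, and it adds one gap. Thus $\Delta\Phi\le\ell(y)+\ell(y')+5$, and no links are made.
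\end{proof}

\subsection{Finishing the data structure}

We build a separate instance for each initial tree, and store at each node a pointer to its instance. So consider a single tree $T$ with $n$ nodes that receives $m$ operations, of which $q$ are queries.

\paragraph{The tour.}
For a node $v$ with children $c_1,\dots,c_k$, define the sequence of cells
\[
\mathrm{tour}(v)\;=\;\op{v}\ \bullet_v\ \mathrm{tour}(c_1)\cdots\mathrm{tour}(c_k)\ \cl{v}.
\]
The \emph{node cell} $\bullet_v$ holds the initial priority of $v$, and the \emph{brackets} $\op{v}$ and $\cl{v}$ hold $\infty$. We store the tour of the root, which has $3n$ cells, in the structure of Lemma~\ref{lem:segments}. The brackets of $v$ are marked when $v$ is the root of a current tree. The cell $\bullet_v$ is marked once $v$ has been updated.

The \emph{items} are the segments and the marked node cells. The value of a segment is its minimum, and the value of a marked cell $\bullet_v$ is the current priority of $v$. An item \emph{belongs to} the node whose brackets are the innermost marked pair around it. For a node cell $\bullet_v$, the innermost marked pair around it is that of the root of the current tree of $v$. Hence the items that belong to a root $r$ contain exactly the node cells of the current tree of $r$, each of them once.

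We maintain the following invariant: each current root $r$ stores a lazy list $L_r$ of the items that belong to $r$, in tour order. Each segment and each marked node cell has a pointer to its list item. We also maintain the current forest with Lemma~\ref{lem:roots}. Initially there is one list with one segment, which gets weight $n$.

\paragraph{Operations.}
\begin{itemize}
\item $\alg{tree-min}(v)$ computes $r=\alg{root}(v)$ and returns the node reported by $\alg{min}(L_r)$.
\item $\alg{cut}(v)$ first cuts $v$ in the structure of Lemma~\ref{lem:roots}. It marks $\op{v}$, and \alg{replace}s the segment that contained this cell by the two new segments, both with weight $|T_v|$. It then does the same for $\cl{v}$. Let $y$ be the segment just after $\op{v}$, and let $y'$ be the segment just before $\cl{v}$. The list $L_v$ is obtained by $\alg{extract}(y,y')$.
\item The first update of $v$ marks $\bullet_v$. It \alg{replace}s the segment that contained this cell by three items of weight $1$: the left segment, the cell $\bullet_v$ with the new priority, and the right segment.
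\item For $j\ge2$, the $j$-th update of $v$ \alg{replace}s the item $\bullet_v$ by an item with the new priority and weight $j$.
\end{itemize}

Updates clearly preserve the invariant. Consider $\alg{cut}(v)$, and let $r$ be the root of the tree of $v$ before the cut. Both brackets of $v$ lie in segments of $L_r$. The items that pass from $r$ to $v$ are exactly those of $L_r$ between the two brackets, that is, those from $y$ to $y'$. Both $y$ and $y'$ have just been inserted, so they are single-item pieces. The two new segments outside the brackets precede and follow them. Thus \alg{extract} is applicable, and it restores the invariant. By the invariant, all queries are answered correctly.

\paragraph{Running time.}
It remains to bound the weights of the lists.

\begin{lemma}\label{lem:weight}
Whenever a query is made, every list $L_r$ has total weight at most $6n+m$.
\end{lemma}

\begin{proof}
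The marked node cells have total weight at most $m$. Updates create at most $2n$ segments, each of weight $1$.

Every other segment has weight $|T_v|$ for some node $v$, and is bounded on at least one side by a bracket of $v$. If the segment belongs to $r$, then either $v=r$, or the brackets of $v$ are an outermost marked pair strictly inside those of $r$. The nodes $v$ of the second kind have pairwise disjoint subtrees $T_v$. Each bracket bounds at most one segment of $L_r$. So these segments have total weight at most $2|T_r|+2n\le4n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Computing the tour and the subtree sizes, and all calls to Lemmas~\ref{lem:roots} and~\ref{lem:segments}, take $\fO(n+m)$ time. For the lists, apply Lemma~\ref{lem:lists} with $\theta=\max\{1,q\}$.
\begin{itemize}
\item Initialization costs $\fO(1+\lp(q/n))\le\fO(1+m)$.
\item By Lemma~\ref{lem:weight}, each query costs $\fO(1+(n+m)/q)$. All queries together cost $\fO(n+m)$.
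\item The operation $\alg{cut}(v)$ creates and extracts only items of weight $|T_v|$ in the roles $y_i$, $y$, and $y'$ of Lemma~\ref{lem:lists}. It costs $\fO(1+\lp(q/|T_v|))$.
\item The $j$-th update of $v$ costs $\fO(1+\lp(q/j))$. By~\eqref{eq:fact},
\[
\sum_{j=1}^{u_v}\lp\frac qj\le u_v\lp\frac{q}{u_v}+\sum_{j=1}^{u_v}\log\frac{u_v}{j}\le u_v\lp\frac{q}{u_v}+u_v\log e.
\]
\end{itemize}
Summing over all operations and all initial trees gives $\fO(n+m+H(\Pi))$.
\end{proof}

\section{Semigroup sums}\label{sec:semigroups}

Now let the nodes carry elements of a commutative semigroup with a neutral element, and let a query return the sum over the current tree. As in~\cite{Ber26}, a data structure must work for every such semigroup, and it handles the elements only by copying and adding them, at unit cost.

\begin{theorem}\label{thm:semigroup}
Theorem~\ref{thm:main} and Corollary~\ref{cor:counts} also hold for semigroup sums.
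\end{theorem}

\begin{proof}
The data structure of Section~\ref{sec:ds} only takes minima of two values that stem from disjoint sets of cells, and its control flow never depends on the result. So we can replace $\min$ by addition and $\infty$ by the neutral element, without affecting correctness or running time.

For the lower bound, run a given data structure on the semigroup of keys under $\min$, with neutral element $\infty$. Each addition takes at most one comparison, and the result of a query identifies the minimum node. This yields a DTM data structure, to which Theorem~\ref{thm:main}(b) applies.
\end{proof}

\begin{thebibliography}{HHR+24}
\small

\bibitem[ABC17]{ABC17}
P.~Afshani, J.~Barbay, and T.~M. Chan.
Instance-optimal geometric algorithms.
\emph{J. ACM} 64(1), 2017.

\bibitem[ASS97]{ASS97}
S.~Alstrup, J.~P. Secher, and M.~Spork.
Optimal on-line decremental connectivity in trees.
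\emph{Inf. Process. Lett.} 64(4), 1997.

\bibitem[BCR96]{BCR96}
G.~S. Brodal, S.~Chaudhuri, and J.~Radhakrishnan.
The randomized complexity of maintaining the minimum.
\emph{Nordic J. Comput.} 3(4), 1996.

\bibitem[Ber26]{Ber26}
B.~A. Berendsohn.
Universally optimal decremental tree minima.
arXiv:2602.15977, 2026.

\bibitem[BF00]{BF00}
M.~A. Bender and M.~Farach-Colton.
The LCA problem revisited.
In \emph{LATIN}, 2000.

\bibitem[BGK26]{BGK26}
B.~A. Berendsohn, E.~Gorbachev, and L.~Kozma.
The sync heap: Delete first, ask questions later.
arXiv:2608.07134, 2026.

\bibitem[BS26]{BS26}
B.~A. Berendsohn and M.~Soko{\l}owski.
Fast decremental tree sums in forests.
arXiv:2605.06555, 2026.

\bibitem[BST85]{BST85}
S.~W. Bent, D.~D. Sleator, and R.~E. Tarjan.
Biased search trees.
\emph{SIAM J. Comput.} 14(3), 1985.

\bibitem[Cha13]{Cha13}
T.~M. Chan.
Quake heaps: A simple alternative to Fibonacci heaps.
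In \emph{Space-Efficient Data Structures, Streams, and Algorithms}. Springer, 2013.

\bibitem[FT87]{FT87}
M.~L. Fredman and R.~E. Tarjan.
Fibonacci heaps and their uses in improved network optimization algorithms.
\emph{J. ACM} 34(3), 1987.

\bibitem[GGT91]{GGT91}
A.~V. Goldberg, M.~D. Grigoriadis, and R.~E. Tarjan.
Use of dynamic trees in a network simplex algorithm for the maximum flow problem.
\emph{Math. Program.} 50, 1991.

\bibitem[GT86]{GT86}
H.~Gajewska and R.~E. Tarjan.
Deques with heap order.
\emph{Inf. Process. Lett.} 22(4), 1986.

\bibitem[GW77]{GW77}
A.~M. Garsia and M.~L. Wachs.
A new algorithm for minimum cost binary trees.
\emph{SIAM J. Comput.} 6(4), 1977.

\bibitem[HHR+24]{HHRTT24}
B.~Haeupler, R.~Hlad\'ik, V.~Rozho\v{n}, R.~E. Tarjan, and J.~T\v{e}tek.
Universal optimality of Dijkstra via beyond-worst-case heaps.
In \emph{FOCS}, 2024.

\bibitem[HK99]{HK99}
M.~R. Henzinger and V.~King.
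Randomized fully dynamic graph algorithms with polylogarithmic time per operation.
\emph{J. ACM} 46(4), 1999.

\bibitem[Knu98]{Knu98}
D.~E. Knuth.
\emph{The Art of Computer Programming}, volume~3, 2nd edition, Section 5.1.4, Exercise~20.
Addison-Wesley, 1998.

\bibitem[KZZ15]{KZZ15}
H.~Kaplan, O.~Zamir, and U.~Zwick.
The amortized cost of finding the minimum.
In \emph{SODA}, 2015.

\bibitem[ST85]{ST85}
D.~D. Sleator and R.~E. Tarjan.
Self-adjusting binary search trees.
\emph{J. ACM} 32(3), 1985.

\bibitem[Wei94]{Wei94}
M.~A. Weiss.
Linear-time construction of treaps and Cartesian trees.
\emph{Inf. Process. Lett.} 52(5), 1994.

\end{thebibliography}

\end{document}
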